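\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\newcommand{\pv}[1]{\mathbf{#1}}
\newcommand{\gJ}{\mathcal{J}}
\newcommand{\gR}{\mathcal{R}}
\newcommand{\gL}{\mathcal{L}}
\newcommand{\gH}{\mathcal{H}}
\def\om{\omega}

\title{On the monoid operator $\mathbf{M}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a pseudovariety $\mathbf{V}$ of finite semigroups, $\mathbf{MV}$ is the
pseudovariety generated by the monoids $S^1$ with $S\in\mathbf{V}$. We show
that $\mathbf{M}$ does not preserve decidability of membership, which answers
a question of Almeida. The failure occurs for classical pseudovarieties:
$\mathbf{MLCom}$ and $\mathbf{M}(\mathbf{Com}*\mathbf{D})$ are undecidable, as
is every member of an interval containing them. It also occurs for a
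pseudovariety of nilpotent semigroups defined by finitely many identities in
three variables.
\end{abstract}
\maketitle

Adjoining an identity element is the usual way of passing from semigroups to
monoids. On the level of pseudovarieties it gives the \emph{monoid operator}
$\pv M$, which sends $\pv V$ to the pseudovariety $\pv{MV}$ generated by all
$S^1$ with $S\in\pv V$; see Chapter~7 of Almeida's monograph~\cite{almeidabook}.
For languages, the passage from $\pv V$ to $\pv{MV}$ amounts to allowing some
letters of a word to be erased before the word is tested.

In his recent survey \cite[Section~3]{almeidasurvey}, Almeida lists five
operators that are defined by means of generators: the join, the semidirect
product, the Mal'cev product, the power operator, and $\pv M$. None of the
first four preserves decidability of membership, by the work of Albert,
Baldinger and Rhodes~\cite{abr} and of Auinger and Steinberg~\cite{as}. For
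$\pv M$ the question is recorded there as open. We answer it in the negative.

The counterexamples in \cite{abr,as} are pseudovarieties constructed for the
purpose. For $\pv M$ one can use familiar ones. Consider the pseudovariety
$\pv{LCom}$ of all locally commutative semigroups and its subpseudovariety
$\pv{Com}*\pv D$. They are defined by the pseudoidentities
\[
 exeye=eyexe \qquad\text{and}\qquad exfyezf=ezfyexf,
\]
respectively, where $e$ and $f$ range over idempotents; the second statement is
a theorem of Th\'erien and Weiss~\cite{tw}. Membership in either can therefore
be tested in polynomial time. We shall prove that
\[
 \pv{MLCom}\quad\text{and}\quad\pv M(\pv{Com}*\pv D)
 \quad\text{are undecidable.}
\]
More generally, for a prime $p$ put
\[
 \pv V_p=(\pv{Sl}*\pv D)\vee(\pv{Ab}_p*\pv D),\qquad
 \pv U=\pv A\vee(\pv{LDO}\cap\overline{\pv{Ab}}).
\]
Then every pseudovariety between $\pv{MV}_p$ and $\pv{MU}$ is undecidable.

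This result depends on counting modulo $p$, so one may ask whether groups are
needed for a counterexample. They are not: we also construct a finitely based
pseudovariety $\pv V$ of nilpotent semigroups for which $\pv{MV}$ is
undecidable. That construction uses the simulation of machines by semigroup
identities, a method due to Murski\u{\i}~\cite{murskii} which also underlies
\cite{abr}; see~\cite{ks} for this method and for the role of power-free words
in such questions.

Section~\ref{prelim} fixes notation and contains two lemmas. The theorem on
the interval $[\pv{MV}_p,\pv{MU}]$ is proved in Sections~\ref{graph}
and~\ref{interval}, and the nilpotent example is given in
Section~\ref{nilpotent}.

\section{Preliminaries}\label{prelim}

\subsection{Definitions, notation}
We use the basic theory of pseudovarieties, pseudoidentities and syntactic
semigroups as presented in~\cite{almeidabook}. Pseudovarieties are
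pseudovarieties of finite semigroups. We write $\pv{Sl}$, $\pv{Com}$ and
$\pv A$ for the pseudovarieties of semilattices, commutative semigroups and
aperiodic semigroups. Further, $\pv{Ab}_p$ consists of the elementary abelian
$p$-groups, $\overline{\pv{Ab}}$ of the semigroups whose subgroups are abelian,
and $\pv D$ of the semigroups whose idempotents are right zeros.

A semigroup belongs to $\pv{DO}$ if its regular $\gJ$-classes are orthodox
subsemigroups. In such a semigroup the product of two $\gJ$-equivalent
idempotents is an idempotent of the same $\gJ$-class. The pseudovariety
$\pv{LV}$ consists of all $S$ such that $eSe\in\pv V$ for every idempotent $e$.
Note that
\begin{equation}\label{chain}
 \pv V_p\subseteq\pv{Com}*\pv D\subseteq\pv{LCom}\subseteq\pv U.
\end{equation}

The empty word is denoted by $\varepsilon$, and $|u|_t$ is the number of
occurrences of $t$ as a factor of $u$. A language $L\subseteq B^+$ is
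\emph{locally testable} if, for some $k$, membership in $L$ depends only on the
prefix and the suffix of length $k-1$ and on the set of factors of length $k$.
We need two standard facts (see \cite{bs,straubing}): every locally testable
language is recognized by a member of $\pv{Sl}*\pv D$, and every language
\[
 \{u\in B^+\mid |u|_t\equiv j \pmod p\}\qquad(t\in B^+,\ j\in\mathbb Z)
\]
is recognized by a member of $\pv{Ab}_p*\pv D$.

Let $K_0$ and $K_1$ be the sets of all $n$ such that the $n$th partial
recursive function takes at $n$ the value $0$ and $1$, respectively. These sets
are effectively inseparable. Hence a set that contains $K_0$ and is disjoint
from $K_1$ is not recursive, and if it is recursively enumerable then it is
$\Sigma^0_1$-complete~\cite{rogers}. If $\pv V$ is decidable then $\pv{MV}$ is
recursively enumerable, because it consists of the divisors of finite direct
products of monoids $S^1$ with $S\in\pv V$.

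\subsection{Pseudovarieties of the form $\pv{MV}$}
Let $S^I$ be the monoid obtained from $S$ by adjoining a new identity $I$,
whether or not $S$ already has one. For $B\subseteq A$, the \emph{projection}
$A^*\to B^*$ is the homomorphism that fixes the letters of $B$ and erases the
others.

\begin{Lemma}\label{basic}
Let $\pv V$ be a pseudovariety.
\begin{enumerate}
\item[(i)] Suppose that $\pv V$ contains $\pv{Sl}$ or consists of nilpotent
semigroups. Let $L\subseteq A^*$ be a Boolean combination of inverse images,
under projections, of languages recognized by members of $\pv V$. Then the
syntactic monoid of $L$ belongs to $\pv{MV}$.
\item[(ii)] If a pseudoidentity holds in $S^I$ for every $S$ in a class which
generates $\pv V$, then it holds in $\pv{MV}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) If $S$ recognizes a language in $B^+$, then its inverse image in $A^*$ is
recognized by $S^I$: send the erased letters to $I$. It remains to see that
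$S^I\in\pv{MV}$. If $S$ is not a monoid then $S^I=S^1$. If $S$ is a monoid then
$S^I$ embeds in the product of $S$ and the two-element semilattice, which
settles the case $\pv{Sl}\subseteq\pv V$. In the nilpotent case we may assume
that $S$ is nontrivial, and then $S$ is not a monoid.

(ii) The monoid $(S\times T)^I$ embeds in $S^I\times T^I$, and $S^I$ divides
$T^I$ whenever $S$ divides $T$. So the pseudoidentity holds in $S^I$ for all
$S\in\pv V$. Finally, $S^1$ is a homomorphic image of $S^I$.
\end{proof}

\subsection{A property of $\pv{LDO}$}
For an idempotent $h$, let $H_h$ be the maximal subgroup containing $h$.

\begin{Lemma}\label{rectangle}
Let $S\in\pv{LDO}$ and let $e,h\in S$ be idempotents. Suppose that
$p_1,p_2\in hSe$ and $q_1,q_2\in eSh$ are all $\gJ$-equivalent to $h$. Then all
four products $p_iq_j$ belong to $H_h$, and
\[
 p_1q_2=(p_1q_1)(p_2q_1)^{-1}(p_2q_2).
\]
\end{Lemma}

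\begin{proof}
Two elements of $eSe$ that are $\gJ$-equivalent in $S$ are $\gJ$-equivalent in
$eSe$. Hence the idempotents of $eSe$ which are $\gJ$-equivalent to $h$ are
closed under multiplication.

Since $p_i\mathrel{\gR}h\mathrel{\gL}q_j$, there are $p_i'\in eSh$ and
$q_j'\in hSe$ with $p_ip_i'=h=q_j'q_j$. Then $p_i'p_i$ and $q_jq_j'$ are
idempotents of $eSe$ which are $\gJ$-equivalent to $h$, and so is their product
$p_i'p_iq_jq_j'$. Thus $p_iq_j$ is $\gJ$-equivalent to $h$. As it lies in
$hSh$, it belongs to $H_h$.

Put $e_{ij}=q_j(p_iq_j)^{-1}p_i$. This is an idempotent of $eSe$ with
$q_j\mathrel{\gR}e_{ij}\mathrel{\gL}p_i$. Therefore $e_{11}e_{22}$ is an
idempotent in the $\gH$-class of $e_{21}$, that is, $e_{11}e_{22}=e_{21}$.
Multiplying this equality by $p_1$ on the left and by $q_2$ on the right gives
the assertion.
\end{proof}

\section{The main results}\label{main}

\subsection{A graph attached to a Turing machine}\label{graph}
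Fix a deterministic one-tape Turing machine which rejects the inputs in $K_0$,
accepts those in $K_1$, and runs forever on all others. Accepting and rejecting
configurations have no successor, and the initial state is neither accepting
nor rejecting. Configurations are written as words in the usual way, with the
convention that a tape cell is never removed. Thus the one-step relation
$\vdash$ is a rational relation, and $c\vdash d$ implies $|c|\le|d|$. Let $c_n$
be the initial configuration on input $n$.

Let $X$ and $Y$ be disjoint copies of the alphabet of configurations. In a pair
of words, the first component will be read over $X$ and the second over $Y$.
The following set of pairs is a rational relation:
\[
 \rho=\{(c,c)\mid c\text{ a configuration}\}\cup\{(c,d)\mid c\vdash d\}
 \cup\{(c,\varepsilon)\mid c\text{ accepting}\}.
\]
For a word $w$, let $w_X$ and $w_Y$ be its projections to $X^*$ and $Y^*$. By
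Nivat's theorem~\cite{berstel} there is a finite automaton over $X\cup Y$ such
that $\rho$ is the set of pairs $(w_X,w_Y)$ with $w$ accepted.

Given $n$, add to this automaton a disjoint path, from a new initial state to a
new final state, which reads the copy of $c_n$ over $X$. Let $Z$ be the set of
states of the enlarged automaton. A \emph{run} is a word
\[
 z_0t_1z_1\cdots t_kz_k\qquad(z_i\in Z,\ t_i\in X\cup Y)
\]
in which $z_0$ is initial, $z_k$ is final, and each $(z_{i-1},t_i,z_i)$ is a
transition. A run $w$ \emph{realizes} the pair $(w_X,w_Y)$. Let $r_n$ be the
run along the new path. It realizes $(c_n,\varepsilon)$, and the remaining runs
realize exactly the pairs in $\rho$.

Regard each run $w$ as an edge joining $w_X$ to $w_Y$ in a bipartite graph. The
next lemma says that $r_n$ is the only edge leaving some finite set of vertices
if $n\in K_0$, and that $r_n$ lies on a cycle if $n\in K_1$.

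\begin{Lemma}\label{bridge}
\begin{enumerate}
\item[(i)] If $n\in K_0$, there are finite sets $F_X\subseteq X^*$ and
$F_Y\subseteq Y^*$ such that $(r_n)_X\in F_X$, $(r_n)_Y\notin F_Y$, and
\[
 w_X\in F_X\iff w_Y\in F_Y\qquad\text{for every run }w\ne r_n.
\]
\item[(ii)] If $n\in K_1$, there are runs $w_1,\dots,w_{2m}$, of which $w_1$
and no other is equal to $r_n$, such that, with $w_{2m+1}=w_1$,
\[
 (w_{2k-1})_X=(w_{2k})_X\quad\text{and}\quad(w_{2k})_Y=(w_{2k+1})_Y
 \qquad(1\le k\le m).
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Let $d$ be the rejecting configuration reached from $c_n$, and let $F$ be
the set of all configurations $c$ with $c\vdash^*d$. Its members have length at
most $|d|$, so $F$ is finite. It contains $c_n$, and it contains neither
$\varepsilon$ nor any accepting configuration. The machine is deterministic and
$d$ has no successor. Hence, whenever $c\vdash c'$, we have $c\in F$ if and
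only if $c'\in F$. The copies $F_X$ and $F_Y$ of $F$ are as required.

(ii) Let $c_n=d_1\vdash\dots\vdash d_m$ be the accepting computation. Take
$w_1=r_n$, and choose runs $w_2,\dots,w_{2m}$ which realize, in this order,
\[
 (d_1,d_2),\ (d_2,d_2),\ (d_2,d_3),\ \dots,\ (d_m,d_m),\ (d_m,\varepsilon).
 \qedhere
\]
\end{proof}

\subsection{An interval of undecidable pseudovarieties}\label{interval}

\begin{Thm}\label{mainthm}
Let $p$ be a prime. One can compute from $n$ a finite monoid $T_n$ such that
$T_n\in\pv{MV}_p$ if $n\in K_0$, and $T_n\notin\pv{MU}$ if $n\in K_1$.
Consequently, every pseudovariety $\pv W$ with
\[
 \pv{MV}_p\subseteq\pv W\subseteq\pv{MU}
\]
has undecidable membership problem.
\end{Thm}

\begin{proof}
The last assertion follows from the first, because the set of all $n$ with
$T_n\in\pv W$ contains $K_0$ and is disjoint from $K_1$. We define $T_n$ in
step~1, treat the case $n\in K_0$ in step~2, and treat the case $n\in K_1$ in
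steps~3--5.

\smallskip
1. \emph{The monoid $T_n$.} Put $B=X\cup Z$ and $C=Y\cup Z$. Let $A$ consist of
$X\cup Y\cup Z$ and eight new letters
\[
 a_0,\quad a_1,\quad b_0,\quad b_1,\quad \#,\quad \$,\quad
 \langle,\quad\rangle.
\]
A \emph{segment} is a word of the form
\[
 a_i\,u\,\langle w\rangle\,v\,b_j,\qquad
 u\in\#(B\#)^*,\quad v\in\$(C\$)^*,\quad w\text{ a run},\quad i,j\in\{0,1\}.
\]
We call $w$ its \emph{core} and $(i,j)$ its \emph{type}. Let $W'$ be the set of
all nonempty products of segments. The factorization of such a product into
segments is unique. Let $W\subseteq W'$ consist of the products in which every
segment has type $(0,0)$ or $(1,1)$.

For $s\in W$, let $\nu(s)$ be the number of segments of $s$ that have type
$(1,1)$ and core $r_n$. The language
\[
 L_n=\{s\in W\mid\nu(s)\equiv0\pmod p\}
\]
is regular, and an automaton for it can be computed from $n$. Let $T_n$ be its
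syntactic monoid.

\smallskip
2. \emph{If $n\in K_0$ then $T_n\in\pv{MV}_p$.} We first check that $W'$ is
locally testable. Consider a prefix, of length at least $2$, of a word in $W'$.
The set of its continuations to words in $W'$ depends only on its last two
letters. This is clear if the last letter is one of the eight new letters. If
the last letter is in $X\cup Y\cup Z$, then it lies outside the cores precisely
when it is preceded by $\#$ or $\$$. Inside a core, the last two letters show
the current state, and the next input letter if that has already been read.

It follows by induction on the length of a prefix that a word belongs to $W'$
if and only if it begins with some $a_i\#$, ends with some $b_j$, and all its
factors of length $3$ are factors of words in $W'$. So $W'$ is locally
testable. A word of $W'$ belongs to $W$ if and only if its projection to
$\{a_0,a_1,b_0,b_1\}^*$ lies in $\{a_0b_0,a_1b_1\}^+$, and the latter language
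is locally testable as well.

Let $\alpha$ be the projection which erases $B\cup\{\#\}$, and let $\beta$ be
the projection which erases $C\cup\{\$\}$. If a segment has type $(i,i)$ and
core $w$, then its image under $\alpha$ begins with $a_i\langle w_Y\rangle$,
and its image under $\beta$ ends with $\langle w_X\rangle b_i$. Hence, for
$s\in W$, $x\in X^*$ and $y\in Y^*$, the numbers
\[
 |\beta(s)|_{\langle x\rangle b_1}\qquad\text{and}\qquad
 |\alpha(s)|_{a_1\langle y\rangle}
\]
count the segments of $s$ of type $(1,1)$ whose core $w$ satisfies $w_X=x$ and
$w_Y=y$, respectively. With $F_X$ and $F_Y$ as in Lemma~\ref{bridge}(i), we
obtain
\[
 \nu(s)=\sum_{x\in F_X}|\beta(s)|_{\langle x\rangle b_1}
       -\sum_{y\in F_Y}|\alpha(s)|_{a_1\langle y\rangle}.
\]
Indeed, a segment of type $(1,1)$ contributes $1$ to the right-hand side if its
core is $r_n$, and contributes $0$ otherwise.

Both sums are finite. So $L_n$ is a Boolean combination of inverse images,
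under projections, of locally testable languages and of languages that count a
factor modulo $p$. By Lemma~\ref{basic}(i), $T_n\in\pv{MV}_p$.

\smallskip
3. \emph{A pseudoidentity.} From now on let $n\in K_1$, and let
$w_1,\dots,w_{2m}$ be as in Lemma~\ref{bridge}(ii). In the free profinite
semigroup on $A$, define the idempotents
\[
 e=\Bigl(\prod_{t\in B}(t\#)\Bigr)^{\om},\qquad
 f=\Bigl(\prod_{t\in C}(t\$)\Bigr)^{\om},
\]
the factors being taken in any fixed order. For $i\in\{0,1\}$ and
$w\in\{w_1,\dots,w_{2m}\}$ put
\[
 s_i(w)=a_i\,\#\,e\,\langle w\rangle\,\$\,f\,b_i.
\]
Let $h$ be an idempotent in the minimal ideal of the closed subsemigroup
generated by all these elements. Then each $hs_i(w)h$ belongs to the group
$H_h$, and we define
\[
 \delta(w)=hs_1(w)h\cdot\bigl(hs_0(w)h\bigr)^{\om-1}\in H_h.
\]
We shall show that the pseudoidentity
\begin{equation}\label{cycle}
 \delta(w_1)\delta(w_3)\cdots\delta(w_{2m-1})
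 =\delta(w_2)\delta(w_4)\cdots\delta(w_{2m})\tag{$\star$}
\end{equation}
fails in $T_n$ and holds in $\pv{MU}$.

\smallskip
4. \emph{The pseudoidentity \eqref{cycle} fails in $T_n$.} Taken modulo $p$,
the function $\nu$ is a homomorphism from $W$ to $\mathbb Z/p\mathbb Z$ whose
fibres are regular languages. The closures of these fibres are disjoint clopen
sets. So $\nu$ extends to a continuous homomorphism from the closure
$\overline W$ to $\mathbb Z/p\mathbb Z$, and $\nu^{-1}(0)=\overline{L_n}$.

Each $s_i(w)$ is a limit of segments of type $(i,i)$ with core $w$. Hence all
the elements defined from the $s_i(w)$ in step~3 lie in $\overline W$. Since
$h$ is idempotent, $\nu(h)=0$. Thus $\nu(\delta(w))$ is $1$ for $w=r_n$ and is
$0$ otherwise. It follows that the right-hand side of \eqref{cycle} belongs to
$\overline{L_n}$ and the left-hand side does not. The syntactic homomorphism of
$L_n$ therefore separates the two sides.

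\smallskip
5. \emph{The pseudoidentity \eqref{cycle} holds in $\pv{MU}$.} By
Lemma~\ref{basic}(ii) it suffices to verify it in $S^I$, where $S\in\pv A$ or
$S\in\pv{LDO}\cap\overline{\pv{Ab}}$. Fix an assignment $A\to S^I$, and denote
the value of a pseudoword by the same symbol as the pseudoword. All
$\delta(w_k)$ lie in the subgroup $H_h$ of $S^I$. If $S$ is aperiodic then this
group is trivial and we are done. So let
$S\in\pv{LDO}\cap\overline{\pv{Ab}}$. Then $H_h$ is abelian. There are three
cases.

Suppose that every letter of $B$ has value $I$. Then the values of $s_i(w)$ and
$\delta(w)$ depend only on $w_Y$. Hence $\delta(w_{2k})=\delta(w_{2k+1})$ for
$1\le k\le m$, and \eqref{cycle} follows by commutativity.

Suppose that every letter of $C$ has value $I$. Then the value of $\delta(w)$
depends only on $w_X$. Hence $\delta(w_{2k-1})=\delta(w_{2k})$ for
$1\le k\le m$, and \eqref{cycle} follows again.

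In the remaining case, $e$, $f$ and $h$ are idempotents of $S$. We claim that
all $\delta(w_k)$ are then equal. Put
\[
 x_i=ha_i\#e,\qquad z_w=e\langle w\rangle\$f,\qquad y_i=fb_ih,
\]
so that $x_iz_wy_i=hs_i(w)h\in H_h$. Each of the elements $x_i$, $x_iz_w$,
$z_wy_i$, $y_i$ is a factor of $x_iz_wy_i$ and has $h$ as a factor. So each of
them is $\gJ$-equivalent to $h$.

Let $w,w'\in\{w_1,\dots,w_{2m}\}$. Apply Lemma~\ref{rectangle} at the
idempotent $e$, with
\[
 p_1=x_1,\quad p_2=x_0,\quad q_1=z_wy_1,\quad q_2=z_{w'}y_1.
\]
It shows that $x_0z_wy_1$ and $x_0z_{w'}y_1$ belong to $H_h$ and that
\[
 (x_1z_wy_1)(x_0z_wy_1)^{-1}=(x_1z_{w'}y_1)(x_0z_{w'}y_1)^{-1}.
\]
Next apply the lemma at the idempotent $f$, with
\[
 p_1=x_0z_w,\quad p_2=x_0z_{w'},\quad q_1=y_1,\quad q_2=y_0.
\]
Since $H_h$ is abelian, this gives
\[
 (x_0z_wy_1)(x_0z_wy_0)^{-1}=(x_0z_{w'}y_1)(x_0z_{w'}y_0)^{-1}.
\]
The product of the two equalities is $\delta(w)=\delta(w')$, as claimed. Both
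sides of \eqref{cycle} have $m$ factors, so \eqref{cycle} holds in this case
too.
\end{proof}

Together with \eqref{chain} and the facts on $K_0$ and $K_1$ recalled in
Section~\ref{prelim}, the theorem yields the following.

\begin{Cor}\label{cor}
Let $\pv V$ be a decidable pseudovariety with
$\pv V_p\subseteq\pv V\subseteq\pv U$ for some prime $p$. Then membership in
$\pv{MV}$ is $\Sigma^0_1$-complete. This applies in particular to $\pv{LCom}$,
$\pv{Com}*\pv D$ and $\pv{LDO}\cap\overline{\pv{Ab}}$. Hence the operator
$\pv M$ does not preserve decidability.
\end{Cor}

The $T_n$ are monoids, so the same conclusion holds for the pseudovariety of
monoids generated by the $S^1$ with $S\in\pv V$.

\subsection{A nilpotent example}\label{nilpotent}
As usual, $u=0$ abbreviates the identities $uz=u=zu$, where the variable $z$
does not occur in $u$.

\begin{Thm}\label{nilthm}
There is a pseudovariety $\pv V$ of nilpotent semigroups, defined by finitely
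many semigroup identities in three variables, such that membership in $\pv{MV}$
is $\Sigma^0_1$-complete.
\end{Thm}

\begin{proof}
1. \emph{A machine with cube-free configurations.} The Thue--Morse word is the
infinite binary word whose $j$th letter is the parity of the number of ones in
the binary expansion of $j$. It is cube-free~\cite{lothaire}.

We use a deterministic one-tape Turing machine with two tracks. On the first
track it simulates a machine which halts exactly on the inputs in $K_0$. The
second track holds a prefix of the Thue--Morse word, one letter per cell. After
each simulated step, the machine computes the next Thue--Morse letter and
appends a cell which carries that letter. The computation of the letter fits
into the cells already present, if the work alphabet is large enough. No
instruction removes a cell or changes the second track of an existing cell.

Write configurations as words over an alphabet $\Gamma=\{g_1,\dots,g_k\}$. Such
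a word has one letter per cell, the scanned cell also carries the state, and
the word ends with an end marker. The instructions become finitely many
rewriting rules $\ell\to r$ with $\ell,r\in\Gamma^+$. Each side contains
exactly one letter carrying a state, and the end marker is either the last
letter of both sides or absent from both. The initial configuration $u_n$ on
input $n$ is computable and has length at least $2$.

If $n\notin K_0$, then arbitrarily long words can be derived from $u_n$. If
$n\in K_0$, let $d$ be the halting configuration reached from $u_n$, and let
$F$ be the set of all configurations which lead to $d$. As in the proof of
Lemma~\ref{bridge}(i), the set $F$ is finite and is closed under applying the
rules in either direction. The second track of each member of $F$ is a prefix
of the second track of $d$. So all members of $F$ are cube-free.

\smallskip
2. \emph{The identities.} Let $m=k+3$ and define a homomorphism
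$\gamma\colon\Gamma^+\to\{x,y,z\}^+$ by
\[
 \gamma(g_i)=x^my^mz^mx^my^i.
\]
Let $\pv V$ be defined by the identities
\begin{equation}\label{basis}
 (xy)^m=0,\qquad \gamma(\ell)x=\gamma(r)x\quad\text{for each rule }\ell\to r.
\end{equation}
Every idempotent of a member of $\pv V$ is a zero, so $\pv V$ consists of
nilpotent semigroups.

For $u\in\Gamma^+$ put $\widehat u=\gamma(u)x^2z$, and let $\pi$ be the
projection which erases $z$. Let $N_n$ be the syntactic monoid of the language
$\{\widehat{u_n}\}$. We show that $N_n\in\pv{MV}$ if and only if $n\in K_0$.
This proves the theorem, since $K_0$ is $\Sigma^0_1$-complete and $\pv{MV}$ is
recursively enumerable.

\smallskip
3. \emph{If $n\notin K_0$ then $N_n\notin\pv{MV}$.} In this case $\pv V$
satisfies $\gamma(u_n)x=\gamma(u)x$ for arbitrarily long words $u$. Since its
members are nilpotent, it satisfies $\gamma(u_n)x=0$. Consider the identity
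\begin{equation}\label{swap}
 \gamma(u_n)x\cdot xz=\gamma(u_n)x\cdot zx
\end{equation}
and an assignment of its variables in $S^I$, where $S\in\pv V$. If $x$ or $z$
has value $I$, the two sides are clearly equal. If no variable has value $I$,
both sides are zero. If only $y$ has value $I$, both sides are zero again:
erasing $y$ from $\gamma(u_n)$ produces the factor $x^{2m}=(xx)^m$. By
Lemma~\ref{basic}(ii), \eqref{swap} holds in $\pv{MV}$. It fails in $N_n$,
because its left-hand side is $\widehat{u_n}$ and its right-hand side is a
different word.

\smallskip
4. \emph{Instances of the identities.} Let $u\in\Gamma^+$ be cube-free and let
$v$ be $\widehat u$ or $\pi(\widehat u)$. A \emph{block} of $v$ is a maximal
factor which is a power of a letter. Every block has length at most $m$. Call
the blocks $y^i$ with $i<m$ \emph{short}. Their exponents spell $u$, and among
any five consecutive blocks there is a short one.

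We claim that $v$ has no factor $q^m$ with $|q|\ge2$. Otherwise $q$ is not a
power of a letter, because the blocks have length at most $m$. So $q=q_1q_2$,
where $q_1$ and $q_2$ are nonempty and the last letter of $q_1$ differs from
the first letter of $q_2$. In $q^m=q_1(q_2q_1)^{m-1}q_2$, each copy of $q_2q_1$
is then a product of at least two complete blocks of $v$. Since $m-1\ge3$,
these copies contain at least six consecutive blocks, and hence each copy
contains a short block. The short blocks in three consecutive copies spell a
cube in $u$, a contradiction. In particular, no instance of $(xy)^m$ is a
factor of $v$.

Now let $t$ be a side of a rule, and let $\theta$ be a substitution of nonempty
words for $x,y,z$ such that $\theta(\gamma(t)x)$ is a factor of $v$. By the
claim, $\theta(x)$, $\theta(y)$ and $\theta(z)$ are letters. They are pairwise
distinct, because $\gamma(t)$ contains $x^my^m$, $y^mz^m$ and $z^mx^m$. This is
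impossible if $v=\pi(\widehat u)$, which has only two distinct letters.

If $v=\widehat u$, then $\theta(x^my^mz^mx^m)$ consists of four consecutive
blocks of length $m$. Four such blocks occur only at the beginning of the image
$\gamma(g_i)$ of a letter of $u$. Hence $\theta$ is the identity substitution,
and the occurrence of $\gamma(t)x$ comes from an occurrence of $t$ in $u$. Here
the final $x$ ensures that the last block of $\gamma(t)$ is a complete block of
$v$. Consequently, applying an identity $\gamma(\ell)x=\gamma(r)x$ to
$\widehat u$, in either direction, yields $\widehat{u'}$, where $u'$ arises
from $u$ by applying the corresponding rule in that direction.

\smallskip
5. \emph{If $n\in K_0$ then $N_n\in\pv{MV}$.} Consider the finite languages
\[
 P=\{\widehat u\mid u\in F\}\qquad\text{and}\qquad Q=\{\pi(\widehat{u_n})\}.
\]
By steps~1 and~4, no word of $P$ or $Q$ contains an instance of $(xy)^m$, and
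both languages are closed under applying the other identities in
\eqref{basis}. Their syntactic semigroups therefore satisfy \eqref{basis} and
belong to $\pv V$. The word $\pi(\widehat u)$ determines $u$, so
\[
 \{\widehat{u_n}\}=P\cap\pi^{-1}(Q).
\]
By Lemma~\ref{basic}(i), $N_n\in\pv{MV}$.
\end{proof}

Theorem~\ref{mainthm} uses both local tests and counting in a nontrivial
abelian group. It does not decide whether $\pv{MLSl}$ is decidable, nor whether
$\pv{MLG}$ is, where $\pv G$ is the pseudovariety of all finite groups.

\end{document}
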